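# A short proof of the $L^p$ estimate for singular elliptic equations with a codimension-two boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Xiong proved weighted $W^{1,p}$ solvability for elliptic equations that are singular along a subspace of codimension two. Their proof rests on sharp boundary regularity for constant coefficients. We give a short proof that uses no boundary regularity. The solution is estimated with one explicit test function, and its gradient with the ordinary interior estimate. The argument also covers a larger range of weights.

## 1. Introduction

Let $n\ge2$ and write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$. For $\alpha>0$ put
$$\rho=|x'|,\qquad \Gamma=\{\rho=0\},\qquad \Omega=\mathbb R^n\setminus\Gamma,\qquad d\mu=\rho^{-2\alpha}dx .$$
Fix $\kappa\in(0,1)$. Let $\mathcal E$ be the compact convex set of symmetric $n\times n$ matrices with eigenvalues in $[\kappa,\kappa^{-1}]$. For measurable $A=(a^{ij}):\Omega\to\mathcal E$ and $\lambda>0$, consider
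$$-\operatorname{div}\big(\rho^{-2\alpha}(ADu-F)\big)+\lambda\rho^{-2\alpha}u=\sqrt\lambda\,\rho^{-2\alpha}f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma. \tag{1}$$

For $1<p<\infty$ and $0<\theta<2\alpha$, set
$$p'=\frac p{p-1},\qquad \theta'=2\alpha-\theta,\qquad \|g\|_{p,\theta}=\Big(\int_\Omega|g|^p\rho^{\,p-2-\theta p}\,dx\Big)^{1/p}.$$
Let $L^p_\theta$ be the corresponding Lebesgue space. Let $X_{p,\theta}$ be the closure of $C_c^\infty(\Omega)$ under the norm $\|u\|_{p,\theta}+\|Du\|_{p,\theta}$. A *weak solution* of (1) is a function $u\in X_{p,\theta}$ such that
$$\int(ADu\cdot D\varphi+\lambda u\varphi)\,d\mu=\int(F\cdot D\varphi+\sqrt\lambda f\varphi)\,d\mu\qquad\text{for all }\varphi\in X_{p',\theta'} .$$
We write $(g)_S$ for the Lebesgue mean of $g$ over a set $S$.

### The known result

Ji and Xiong take $\alpha\ge\frac12$ and $0<\sigma<\frac12$. They use the measure $\rho^{\gamma p}d\mu_\sigma$, where $\gamma=1+\sigma-2\alpha$ and $d\mu_\sigma=\rho^{2\alpha-2\sigma-2}dx$. In our notation,
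$$\rho^{\gamma p}d\mu_\sigma=\rho^{\,p-2-\theta p}dx,\qquad\text{where}\quad \theta=\frac{\sigma}{p}+\frac{2\alpha-\sigma}{p'}\in(0,2\alpha). \tag{2}$$
Exchanging $p$ and $p'$ in (2) turns $\theta$ into $\theta'$. So their solution space $\mathring W^{1,p}(\Omega,\rho^{\gamma p}d\mu_\sigma)$ is $X_{p,\theta}$, and their notion of weak solution is the one above. Let $Q_r(x)$ be the cylinder $\{y:|y'-x'|<r,\ |y^i-x^i|<r\text{ for }i\ge3\}$.

**Theorem A** (Ji–Xiong [5, Theorem 1.1]). *Let $\alpha\ge\frac12$, $0<\sigma<\frac12$, $1<p<\infty$, and let $\theta$ be given by (2). There are $\delta_0,\lambda_0,C>0$, depending only on $n,\alpha,\kappa,p,\sigma$, with the following property. Suppose that $R_0>0$ and*
$$\frac1{\mu_\sigma(Q)}\int_Q|a^{ij}-(a^{ij})_Q|\,d\mu_\sigma\le\delta_0\qquad\text{for all } i,j\text{ and all }Q=Q_r(x)\text{ with } r\le R_0 .$$
*Then for $\lambda\ge\lambda_0R_0^{-2}$ and $F,f\in L^p_\theta$, problem (1) has a unique weak solution $u\in X_{p,\theta}$, and*
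$$\|Du\|_{p,\theta}+\sqrt\lambda\,\|u\|_{p,\theta}\le C\big(\|F\|_{p,\theta}+\|f\|_{p,\theta}\big). \tag{3}$$

To our knowledge, the proof in [5] is the only one available. It follows the codimension-one method of Dong and Phan [3], and most of the work concerns homogeneous equations with constant coefficients:

1. Higher-order tangential energy estimates give $|u|\lesssim\rho^\alpha$.
2. An iterated comparison argument improves this to $\rho^{2\alpha-\varepsilon}$.
3. A Sturm–Liouville expansion and an ODE analysis remove the $\varepsilon$.
4. Weighted Hölder estimates for $Du$ up to $\Gamma$ are deduced.

These estimates then feed a sharp-function argument for the measure $\mu_\sigma$. For rough boundaries of higher codimension, with the weight corresponding to $\alpha=\frac12$, estimates for $p$ near $2$ are obtained in [6].

### What is new

We prove the following theorem without any of the four steps above.

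**Theorem B.** *Let $\alpha>0$, $1<p<\infty$ and $0<\theta<2\alpha$. There are $\delta,C>0$, depending only on $n,\alpha,\kappa,p,\theta$, with the following property. Suppose that $\lambda>0$ and*
$$\big(|A-(A)_B|\big)_B\le\delta\qquad\text{for every ball }B=B_r(x)\text{ with }r\le\tfrac12\min\{\rho(x),\lambda^{-1/2}\}. \tag{4}$$
*Then for all $F,f\in L^p_\theta$, problem (1) has a unique weak solution $u\in X_{p,\theta}$, and (3) holds.*

**Theorem B implies Theorem A, with $\lambda_0=1$.** Let $\lambda\ge R_0^{-2}$ and let $B=B_r(x)$ be as in (4), so that $r\le R_0$. The cylinder $Q=Q_r(x)$ contains $B$ and has comparable volume, and $\frac12\rho(x)\le\rho\le\frac32\rho(x)$ on $Q$. Hence
$$\big(|A-(A)_B|\big)_B\le2\big(|A-(A)_Q|\big)_B\le C(n,\alpha,\sigma)\,\delta_0 ,$$
and (4) holds if $\delta_0$ is small. ∎

Theorem B allows every $\alpha>0$ and every $\theta\in(0,2\alpha)$. For fixed $p$, the exponents in (2) fill an interval of length less than $\frac12$.

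The main point is the proof. Euler's identity for homogeneous functions gives explicit supersolutions for constant coefficients. A partition of unity glues them into approximate supersolutions for $A$ itself (Lemma 3). Two of these form a test function that bounds $u$ (Lemma 4), and interior estimates bound $Du$ (Lemma 2). The only elliptic estimate needed is the classical unweighted one, Lemma 1. The appendix proves it from textbook harmonic analysis, so no regularity theorem is assumed.

**Sources of ideas.** Splitting a weighted estimate into an interior part and a zeroth-order part is Krylov's method [7]; see also Dong and Ryu [4]. Seo [10] obtains the zeroth-order part for the Laplacian from superharmonic functions. Identity (10) below is of Picone type. It is a differential version of the Schur test with two positive solutions, as used by Pinchover [9]. Powers of a distance adapted to the coefficients also occur in the barriers of [5, Lemma 3.4], which were inspired by work of Li and Tian.

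## 2. Setup

We use the standard estimate for coefficients of small mean oscillation (cf. [1, 2, 8]) in the following form. It involves no weight and no singular set.

**Lemma 1.** *Let $1<p<\infty$. There are $\delta_1>0$ and $N\ge1$, depending only on $n,\kappa,p$, with the following property. Let $B$ be a ball, and let $A:3B\to\mathcal E$ satisfy $(|A-(A)_{B'}|)_{B'}\le\delta_1$ for all balls $B'\subset3B$. If $\tau>0$, $v\in C_c^\infty(B)$, $G,g\in L^p(\mathbb R^n)$ and*
$$-\operatorname{div}(ADv-G)+\tau^2v=\tau g\quad\text{in }\mathbb R^n,$$
*then $\|Dv\|_{L^p}+\tau\|v\|_{L^p}\le N(\|G\|_{L^p}+\|g\|_{L^p})$.*

Fix $\delta_1$ and $N$ that work for both $p$ and $p'$, and assume (4) with $\delta\le\delta_1$. Constants $c,C>0$, and those implicit in $\asymp$, depend only on $n,\alpha,\kappa,p,\theta$ unless stated otherwise. In particular they do not depend on $\delta$.

We may assume that $\lambda=1$. To see this, replace $u(x)$ by $\sqrt\lambda\,u(x/\sqrt\lambda)$ and evaluate $A,F,f$ at $x/\sqrt\lambda$.

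**Spaces.** Write
$$m=1+\rho^{-1},\qquad [w]=|Dw|+m|w|,\qquad \beta=p-2-\theta p,\qquad \|\cdot\|=\|\cdot\|_{p,\theta}.$$
We have
$$\|g\|=\|\rho^{\beta/p}g\|_{L^p},\qquad \|g\|_{p',\theta'}=\|\rho^{-2\alpha-\beta/p}g\|_{L^{p'}}, \tag{5}$$
so $L^p_\theta$ and $L^{p'}_{\theta'}$ are dual under the pairing $\int g_1g_2\,d\mu$.

For $u\in C_c^\infty(\Omega)$, integrate $|u|^p$ against the identity $\operatorname{div}_{x'}(\rho^{-2-\theta p}x')=-\theta p\,\rho^{-2-\theta p}$ and apply Hölder's inequality. This gives Hardy's inequality $\theta\|u/\rho\|\le\|Du\|$. The same holds for $(p',\theta')$. We may therefore give $X=X_{p,\theta}$ and $Y=X_{p',\theta'}$ the equivalent norms
$$\|u\|_X=\big\|[u]\big\|,\qquad \|\varphi\|_Y=\big\|[\varphi]\big\|_{p',\theta'} .$$
Both spaces are reflexive and contain $C_c^1(\Omega)$. For $t\ge0$ define the bounded operator $L_t:X\to Y^*$ by
$$\langle L_tu,\varphi\rangle=\int\big(ADu\cdot D\varphi+(1+t^2m^2)\,u\varphi\big)\,d\mu .$$
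We use the same notation when $u\in C^1(\Omega)$ and $\varphi\in C^1_c(\Omega)$. Since $A$ is symmetric, the adjoint $Y\to X^*$ of $L_t$ is the same operator with $(p',\theta')$ in place of $(p,\theta)$.

The data $F,f$ define an element of $Y^*$ of norm at most $\|F\|+\|f\|$. So it suffices to prove that *$L_0$ is invertible and $\|L_0^{-1}\|\le C$.*

**A Whitney cover.** The function $1/m=\rho/(1+\rho)$ is $1$-Lipschitz and at most $\min\{\rho,1\}$. Put $\varepsilon=1/(10N)$. Choose balls
$$B_j=B_{\varepsilon/m_j}(x_j),\qquad x_j\in\Omega,\quad m_j=m(x_j),$$
forming a maximal family for which the balls $\frac15B_j$ are disjoint. As usual, the balls $\frac12B_j$ cover $\Omega$, and the $B_j$ are locally finite in $\Omega$ with bounded overlap. So there are $0\le\zeta_j\in C_c^\infty(B_j)$ with $\sum_j\zeta_j=1$ and $|D\zeta_j|\le Cm$.

On $B_j$ we have $\rho\asymp\rho(x_j)$ and $|1-m^2/m_j^2|\le3\varepsilon$. A ball $B_r(x)\subset3B_j$ has $r\le0.3/m_j$ and $1/m(x)\ge0.7/m_j$, so (4) applies to it.

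Put
$$A_j=(A)_{B_j}\in\mathcal E,\qquad E=\sum_j|A-A_j|\,\mathbf 1_{B_j}.$$
The function $E$ will bound every error made by freezing the coefficients. It is small in the following sense:
$$\|Emu\|\le C\delta^{1/(np)}\|u\|_X . \tag{6}$$
Indeed, $A$ is bounded, so Hölder's inequality and the embedding $W^{1,p}(B_j)\subset L^{np/(n-1)}(B_j)$ give
$$\big(|A-A_j|^p|u|^p\big)_{B_j}\le\big(|A-A_j|^{np}\big)_{B_j}^{\frac1n}\big(|u|^{\frac{np}{n-1}}\big)_{B_j}^{\frac{n-1}n}\le C\delta^{1/n}m_j^{-p}\big([u]^p\big)_{B_j}.$$
Multiply by $m_j^p\rho(x_j)^\beta|B_j|$ and sum over $j$ to obtain (6).

## 3. The interior estimate

**Lemma 2.** *There is $T\ge1$, depending only on $n,\alpha,\kappa,p,\theta$, such that $L_T$ is invertible and $\|L_T^{-1}\|\le C$.*

*Proof.* Let $t\ge1$ and $u\in C_c^\infty(\Omega)$. By the Hahn–Banach theorem there are $F,f$ with
$$\langle L_tu,\varphi\rangle=\int(F\cdot D\varphi+mf\varphi)\,d\mu\quad(\varphi\in Y),\qquad \|F\|+\|f\|\le C\|L_tu\|_{Y^*}.$$
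Put $v=\zeta_ju$ and $\tau=tm_j$. Taking $\varphi=\rho^{2\alpha}\zeta_j\psi$ with $\psi\in C_c^\infty(\mathbb R^n)$ gives
$$-\operatorname{div}(ADv-G)+\tau^2v=g_0+\tau^2(1-m^2/m_j^2)\,v\quad\text{in }\mathbb R^n,$$
where
$$G=\zeta_jF+uAD\zeta_j,\qquad g_0=\zeta_j(mf-u)-\rho^{-2\alpha}D(\rho^{2\alpha}\zeta_j)\cdot(ADu-F).$$
Apply Lemma 1. The last term of the equation contributes at most $3\varepsilon N\tau\|v\|_{L^p}\le\frac12\tau\|v\|_{L^p}$, which is absorbed. Since $\rho^{-2\alpha}|D(\rho^{2\alpha}\zeta_j)|\le Cm_j$, we obtain
$$\|D(\zeta_ju)\|_{L^p}+t\|m\zeta_ju\|_{L^p}\le C\,\big\||F|+|f|+m|u|+t^{-1}|Du|\big\|_{L^p(B_j)} .$$
Take $p$-th powers, multiply by $\rho(x_j)^\beta$ and sum over $j$. This gives
$$\|Du\|+t\|mu\|\le C\big(\|L_tu\|_{Y^*}+\|mu\|+t^{-1}\|Du\|\big),$$
with $C$ independent of $t$. Hence $\|u\|_X\le C\|L_tu\|_{Y^*}$ for all large $t$, and by density this holds on $X$.

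The same argument applies to the adjoint. So for a large $T$, the operator $L_T$ is bounded below and has an injective adjoint. It is therefore invertible. ∎

## 4. The zeroth-order estimate

**Lemma 3** (approximate supersolutions). *Let $0<s<2\alpha$ and $b\ge0$. There is $h\in C^\infty(\Omega)$ with $h\asymp\rho^s(1+\rho)^b$ and $|Dh|\le Cmh$ such that*
$$\langle L_0h,\psi\rangle\ge\int mh\,\big(c\,m\psi-CE\,[\psi]\big)\,d\mu\qquad\text{for all }0\le\psi\in C_c^1(\Omega).$$
*Here the constants may also depend on $s$ and $b$.*

*Proof. Constant coefficients.* For $M\in\mathcal E$, let $M'$ be its upper left $2\times2$ block, and put
$$r=r_M(x)=\big(x'\cdot(M')^{-1}x'\big)^{1/2}\asymp\rho,\qquad \mathcal L_Mw=-\rho^{2\alpha}\operatorname{div}(\rho^{-2\alpha}MDw)+w .$$
For $a\in\mathbb R$, the field $\rho^{-2\alpha}MD(r^a)$ does not depend on $x''$, and its first two components are $a\rho^{-2\alpha}r^{a-2}x'$. By Euler's identity, $\operatorname{div}_{x'}(gx')=(d+2)g$ when $g(x')$ is homogeneous of degree $d$. Therefore
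$$\mathcal L_M(r^a)=\big(P(a)+r^2\big)\,r^{a-2},\qquad P(a)=a(2\alpha-a). \tag{7}$$

We have $P(s)>0$, and the function $r^b(P(s+b)+r^2)-\frac12r^b(1+r^2)$ is bounded below for $r>0$. Choose $K\ge1$ so that this function is at least $-\frac12KP(s)$, and set $H_M=Kr^s+r^{s+b}$. By (7),
$$r^{2-s}\mathcal L_MH_M\ge K\big(\tfrac12P(s)+r^2\big)+\tfrac12r^b(1+r^2)\ge c\,(1+r^2)(K+r^b).$$
Since $1+r^{-2}\asymp m^2$, this gives
$$\mathcal L_MH_M\ge c\,m^2H_M . \tag{8}$$
Each power $r_M^a$ is smooth in $(M,x')$ for $x'\ne0$ and homogeneous in $x'$. Hence, uniformly for $M,\tilde M\in\mathcal E$,
$$H_M\asymp\rho^s(1+\rho)^b,\qquad [H_M]\le CmH_M,\qquad [H_M-H_{\tilde M}]\le C|M-\tilde M|\,mH_M . \tag{9}$$

*Gluing.* Put $H_j=H_{A_j}$ and $h=\sum_j\zeta_jH_j$. The bounds on $h$ and $Dh$ follow from (9). On $B_i\cap B_j$ with $i\ne j$ we have
$$|A_i-A_j|\le|A-A_i|+|A-A_j|\le E .$$
Since $h-H_j=\sum_i\zeta_i(H_i-H_j)$, (9) gives $[h-H_j]\le CEmh$ on $B_j$. Integration by parts gives
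$$\begin{aligned}\langle L_0h,\zeta_j\psi\rangle={}&\int(\mathcal L_{A_j}H_j)\,\zeta_j\psi\,d\mu\\&+\int\Big(\big((A-A_j)Dh+A_jD(h-H_j)\big)\cdot D(\zeta_j\psi)+(h-H_j)\zeta_j\psi\Big)d\mu .\end{aligned}$$
By (8), the first integral is at least $c\int m^2h\,\zeta_j\psi\,d\mu$. The second is at most $C\int_{B_j}Emh\,[\psi]\,d\mu$ in absolute value. Sum over $j$. ∎

**Lemma 4.** *If $p\ge2$, $t\ge0$ and $u\in C_c^\infty(\Omega)$, then*
$$\|mu\|^p\le C\big(\|L_tu\|_{Y^*}+\|Emu\|\big)\,\|u\|_X^{p-1}.$$

*Proof.* Lemma 3, with $(s,b)=(\theta,0)$ and with $(s,b)=(\theta',p-2)$, gives functions
$$h\asymp\rho^\theta,\qquad k\asymp\rho^{\theta'}(1+\rho)^{p-2}=\rho^{2\alpha-\theta}(m\rho)^{p-2}.$$
Put
$$v=u/h,\qquad \varphi=k|v|^{p-2}v .$$
Since $p\ge2$, we have $\varphi\in C_c^1(\Omega)$. Moreover,
$$Du=hDv+vDh,\qquad D\varphi=|v|^{p-2}\big((p-1)kDv+vDk\big).$$
Expanding and using the symmetry of $A$, we find
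$$ADu\cdot D\varphi=(p-1)hk|v|^{p-2}ADv\cdot Dv+\frac1{p'}ADh\cdot D(k|v|^p)+\frac1pADk\cdot D(h|v|^p). \tag{10}$$
The first term on the right is nonnegative, and $u\varphi=hk|v|^p\ge0$. Thus, by Lemma 3,
$$\begin{aligned}\langle L_tu,\varphi\rangle&\ge\frac1{p'}\langle L_0h,k|v|^p\rangle+\frac1p\langle L_0k,h|v|^p\rangle\\&\ge\int\big(c\,m^2|v|^p-CEm|v|^{p-1}[v]\big)\,hk\,d\mu .\end{aligned}$$
Now $hk\,d\mu\asymp(m\rho)^{p-2}dx$, $|v|\asymp\rho^{-\theta}|u|$ and $[v]\le C\rho^{-\theta}[u]$. Using also $|mu|^{p-2}\le[u]^{p-2}$ and Hölder's inequality, we get
$$\langle L_tu,\varphi\rangle\ge\int\big(c|mu|^p-CE|mu|^{p-1}[u]\big)\rho^\beta dx\ge c\|mu\|^p-C\|Emu\|\,\|u\|_X^{p-1}.$$

On the other hand,
$$[\varphi]\le Ck|v|^{p-2}[v]\le C\rho^{2\alpha+\beta}[u]^{p-1}.$$
By (5), $\|\varphi\|_Y\le C\|u\|_X^{p-1}$. Hence $\langle L_tu,\varphi\rangle\le C\|L_tu\|_{Y^*}\|u\|_X^{p-1}$, and the lemma follows. ∎

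## 5. Proof of Theorem B

Let $p\ge2$, $0\le t\le T$ and $u\in C_c^\infty(\Omega)$. Since $\|(L_T-L_t)u\|_{Y^*}\le T^2\|mu\|$, Lemma 2 gives
$$\|u\|_X\le C\|L_tu\|_{Y^*}+C\|mu\| .$$
Estimate the last term by Lemma 4 and Young's inequality, and then use (6):
$$\|u\|_X\le C\|L_tu\|_{Y^*}+C\|Emu\|\le C\|L_tu\|_{Y^*}+C\delta^{1/(np)}\|u\|_X .$$
Fix $\delta\le\delta_1$ so small that the last term can be absorbed. By density,
$$\|u\|_X\le C\|L_tu\|_{Y^*}\qquad\text{for all }u\in X,\ 0\le t\le T .$$
The operators $L_t$ depend affinely on $t^2$, and $L_T$ is invertible. By the method of continuity, $L_0$ is invertible and $\|L_0^{-1}\|\le C$.

If $p<2$, then $p'>2$ and $0<\theta'<2\alpha$. By the case just proved, the adjoint of $L_0$ has an inverse of norm at most $C$. Hence so does $L_0$. This proves Theorem B, and with it Theorem A. ∎

## Appendix. Proof of the classical Lemma 1

This is the usual sharp-function argument, in the spirit of Strömberg's proof of the commutator theorem and of [8]. With suprema over balls $Q\ni x$, put
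$$\mathcal M_qw(x)=\sup\,(|w|^q)_Q^{1/q},\qquad w^\#(x)=\sup\,\big(|w-(w)_Q|\big)_Q .$$
We use three facts about Lebesgue measure on $\mathbb R^n$ [11, Chapters I, IV and VI].

- *Hardy–Littlewood.* $\|\mathcal M_qw\|_{L^p}\le C\|w\|_{L^p}$ for $1\le q<p$.
- *Fefferman–Stein.* $\|w\|_{L^p}\le C\|w^\#\|_{L^p}$ for $w\in L^p$, $1<p<\infty$.
- *Mikhlin.* Suppose a symbol $S$ satisfies $|\partial^\nu S(\xi)|\le C_\nu|\xi|^{-|\nu|}$ for all $\nu$. Then its multiplier operator is bounded on $L^q$ for $1<q<\infty$, and its kernel satisfies $|\mathcal K(x)|+|x||D\mathcal K(x)|\le C|x|^{-n}$ for $x\ne0$. The bounds depend only on $n$, $q$ and the $C_\nu$.

Put $U=(Dv,\tau v)$. For any $M\in\mathcal E$, the Fourier transform of the equation shows that
$$U=\mathcal T_Mw,\qquad w=\big(G+(M-A)Dv,\ g\big),$$
where $\mathcal T_M$ has the matrix symbol $(i\xi,\tau)\otimes(-i\xi,\tau)/(M\xi\cdot\xi+\tau^2)$. This symbol is smooth and homogeneous of degree $0$ in $(\xi,\tau)\ne0$. So it satisfies Mikhlin's condition uniformly in $\tau$ and $M$.

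Fix $1<q<s<p$ and an integer $J\ge1$, and let $Q$ be any ball. Use the $L^q$ bound for $w\mathbf 1_{2Q}$, and the bound on $D\mathcal K$ for the part of $w$ on each annulus $2^iQ\setminus2^{i-1}Q$, $i\ge2$. This gives
$$\big(|U-(U)_Q|\big)_Q\le C\sum_{i\ge1}2^{-i}\,(|w|^q)_{2^iQ}^{1/q}. \tag{11}$$

If $2^JQ\subset3B$, choose $M=(A)_{2^JQ}$. Otherwise $2^JQ$ either misses $B$ or is larger than $B$, and we choose $M=(A)_B$. In all cases $(\mathbf 1_B|A-M|)_{2^JQ}\le\delta_1$.

Let $\eta=1/q-1/s$ and $x\in Q$. Since $Dv$ vanishes outside $B$ and $A-M$ is bounded, Hölder's inequality gives
$$\big(|(M-A)Dv|^q\big)_{2^iQ}^{1/q}\le\begin{cases}C(2^{nJ}\delta_1)^\eta\,\mathcal M_sU(x),&i\le J,\\ C\,\mathcal M_sU(x),&i>J.\end{cases}$$
Insert this in (11) and take the supremum over $Q\ni x$:
$$U^\#\le C\mathcal M_q(|G|+|g|)+C\big((2^{nJ}\delta_1)^\eta+2^{-J}\big)\mathcal M_sU .$$
The Fefferman–Stein and Hardy–Littlewood inequalities now give
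$$\|U\|_{L^p}\le C\big(\|G\|_{L^p}+\|g\|_{L^p}\big)+C\big((2^{nJ}\delta_1)^\eta+2^{-J}\big)\|U\|_{L^p},$$
with $C=C(n,\kappa,p)$. Choose $J$ large and then $\delta_1$ small to absorb the last term. ∎

## References

[1] S.-S. Byun and L. Wang, *Elliptic equations with BMO coefficients in Reifenberg domains*, Comm. Pure Appl. Math. 57 (2004), 1283–1310.

[2] H. Dong and D. Kim, *Elliptic equations in divergence form with partially BMO coefficients*, Arch. Ration. Mech. Anal. 196 (2010), 25–70.

[3] H. Dong and T. Phan, *Parabolic and elliptic equations with singular or degenerate coefficients: the Dirichlet problem*, Trans. Amer. Math. Soc. 374 (2021), 6611–6647.

[4] H. Dong and J. Ryu, *Sobolev estimates for parabolic and elliptic equations in divergence form with degenerate coefficients*, arXiv:2412.00779.

[5] J. Ji and J. Xiong, *On some divergence-form singular elliptic equations with codimension-two boundary: $L^p$-estimates*, arXiv:2510.06716.

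[6] W. Kong, Y. Sawano, D. Yang, S. Yang and W. Yuan, *Sobolev–Morrey spaces and divergence-form degenerate second-order elliptic equations on domains with higher co-dimensional boundaries*, arXiv:2607.03380.

[7] N. V. Krylov, *Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space*, Comm. Partial Differential Equations 24 (1999), 1611–1653.

[8] N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007), 453–475.

[9] Y. Pinchover, *On the boundedness and compactness of weighted Green operators of second-order elliptic operators*, arXiv:1601.01464.

[10] J. Seo, *Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality*, arXiv:2304.10451.

[11] E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
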